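\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\opt}{\mathsf{opt}}
\newcommand{\sav}{\mathsf{sav}}
\newcommand{\FEW}{\textsf{FEW}}
\newcommand{\MANY}{\textsf{MANY}}
\newcommand{\eps}{\varepsilon}

\title{A $1.49$-Approximation for Strong Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Minimum Strongly Connected Spanning Subgraph Problem (MSCS) asks for the fewest arcs that keep a digraph strongly connected. It is the core of the minimum equivalent digraph problem. The approximation ratio $3/2$ stood from 2001 until last month, when Hajiaghayi and Yun lowered it by a constant $\eps_0>2^{-331}$.

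We give a deterministic polynomial-time $1.49$-approximation for both problems, and a $(1.27+\eps)$-approximation when the length of directed cycles is bounded. Our approach resembles the strategy by which Hommelsheim, Lindermayr, and Liu passed $5/4$ for undirected two-edge connectivity: reduce to structured graphs, and run two complementary algorithms, one for few and one for many occurrences of the critical structure. Here that structure is the long cycle. Our main new tools are a rounding scheme for acyclic arrangements of small clusters, and a procedure that releases long paths which were bought by mistake.
\end{abstract}

\tableofcontents

\section{Introduction}

Removing redundant arcs from a directed network without changing which vertices can reach which is a classical task in network design. Its hard part is the Minimum Strongly Connected Spanning Subgraph Problem (MSCS). The input is a strongly connected digraph $D$ on $n$ vertices, and the goal is a strongly connected spanning subgraph with as few arcs as possible. Every approximation ratio for MSCS carries over to the \emph{minimum equivalent digraph problem}, which asks for a smallest subgraph of an arbitrary digraph with the same reachability relation~\cite{MT69,KRY95}.

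MSCS is APX-hard~\cite{KRY95}, even if all cycles have length at most five~\cite{BDK09}. An out-arborescence together with an in-arborescence gives a $2$-approximation. Khuller, Raghavachari, and Young~\cite{KRY95,KRY96} reached a ratio below $1.62$ by contracting long cycles. Vetta~\cite{Vet01} and Berman, DasGupta, and Karpinski~\cite{BDK09} gave $3/2$-approximations based on matchings. In November 2026, Hajiaghayi and Yun~\cite{HY26} obtained the ratio $3/2-\eps_0$ with $\eps_0>2^{-331}$. They also discuss gaps in the two earlier analyses, neither of which we use.

Their result shows that $3/2$ is not the approximation threshold, but it leaves open whether the threshold is appreciably smaller. We show that it is.

\begin{theorem}\label{thm:main}
MSCS and the minimum equivalent digraph problem admit deterministic polynomial-time $1.49$-approximation algorithms.
\end{theorem}

The following example explains the factor $3/2$. Suppose a Hamiltonian cycle alternates between a set $L$ and an independent set $I$, and $L$ is also spanned by a cycle of its own. That second cycle looks perfect, since it costs one arc per vertex. Once it is bought, however, every vertex of $I$ costs two arcs.

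Hommelsheim, Lindermayr, and Liu~\cite{HLL25} faced a similar situation at the ratio $5/4$ for the undirected 2-edge-connected spanning subgraph problem. Their key idea is to measure how much of a structured instance is occupied by the critical structure, in their case $4$-cycles, and to design different algorithms for the two ends of this scale. They also give a separate argument for a \emph{core configuration}, in which small pieces hang from one huge component. We borrow the notion of a core configuration, and our algorithm for digraphs has a similar outline, in three steps:
\begin{enumerate}[nosep]
\item \textbf{Preprocessing:} Contract long cycles, chosen with the help of the cut LP, until the graph splits into blocks of bounded diameter.
\item \textbf{Few contractions:} If a large part of the graph survives, solve its blocks well below the ratio $3/2$.
\item \textbf{Many contractions:} Otherwise, the contracted cycles carry much LP weight, and a credit scheme turns this weight into a gain.
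\end{enumerate}
Steps 1 and 3 build on tools from~\cite{HY26}. Step 2 is our main contribution, and it has to deal with two difficulties.
\begin{itemize}
\item Apart from a few long paths, a digraph consists of small clusters arranged acyclically. Optimizing only inside the clusters, or only between them, recovers half of the possible savings, which again gives $3/2$. We recover a $0.73$ fraction by sampling a local solution in each cluster and then computing one global matching.
\item The long paths may be the wrong ones, as in the example. In that case we arrive at a core configuration, with an independent set around a core. We then \emph{release} a small random fraction of the paths and rebuild them through the independent set.
\end{itemize}
Section~\ref{sec:overview} describes the whole algorithm. The first of these two tools also gives a better ratio for the class studied in~\cite{KRY96}.

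\begin{theorem}\label{thm:cycles}
For all fixed $g$ and $\eps>0$, MSCS admits a deterministic polynomial-time $(1.27+\eps)$-approximation on digraphs whose cycles have at most $g$ arcs.
\end{theorem}

\subsection{Related Work}

The closest work is~\cite{HY26}. It introduces arborescences priced by a sparse LP solution, the contraction of long cycles that mostly lie in these arborescences, and the tree-like structure that remains afterwards. It also introduces a matching-guided completion of partial solutions. Our Lemmas~\ref{lem:reduction}, \ref{lem:guide}, and~\ref{lem:completion} are variants of these tools. We prove them because we need different statements. When few cycles are contracted, \cite{HY26} solves bounded pieces exactly or rounds fractional covers by long paths. We replace that part by Lemma~\ref{lem:structured}, which is strong enough to let the contractions consume almost $30\%$ of the vertices.

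Zhao, Nagamochi, and Ibaraki~\cite{ZNI03} gave a linear-time $5/3$-approximation for MSCS, and Grimmer~\cite{Gri18} bounded the integrality gap of the cut LP by $8/5$. Laekhanukit, Oveis Gharan, and Singh~\cite{LOS12} used sparse extreme points to make two random arborescences overlap. For the undirected analogue, the line of work on structured graphs and credit schemes includes~\cite{GGJ23,BGG25,HLL25}.

We also borrow three general ideas: Baker's shifting technique~\cite{Bak94}, the rearrangement of ear decompositions so that short ears are pendant (see~\cite{SV14}), and the resolution of conflicts by random priorities (see~\cite{KT02}).

\subsection{Preliminaries}

Digraphs may have parallel arcs, and loops are deleted. Paths and cycles are directed and simple. Cut vertices and blocks refer to the underlying undirected graph. We write $G/X$ for the contraction of a vertex set $X$. An \emph{ear} of a vertex set $S$ is a path or cycle that starts and ends in $S$ and has at least one inner vertex, with all inner vertices outside $S$. Each vertex $v$ has two \emph{slots}, and an arc $uv$ uses the out-slot of $u$ and the in-slot of $v$. A \emph{matching} is a set of arcs that uses each slot at most once. This is a bipartite matching, so its polytope is integral.

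A \emph{solution} of a strongly connected digraph $G$ is a strongly connected spanning arc set, and $\opt(G)$ is the minimum size of a solution. For the input $D=(V,E)$ we assume $n\ge2$ and write $\opt=\opt(D)\ge n$. The \emph{savings} of a solution $H$ of $G$ are $2(|V(G)|-1)-|H|$. We denote the maximum savings by $\sav(G)$.

Fix a root $r$. A \emph{pair} $(T,R)$ consists of a spanning out-arborescence $T$ and a spanning in-arborescence $R$, both rooted at $r$. The arcs of $T\cap R$ are \emph{shared}. They form a matching that avoids $r$, and $T\cup R$ is a solution with savings $|T\cap R|$. Every solution contains a pair, so $\sav(G)=\max|T\cap R|$.

\begin{fact}\label{fact:contract}
Let $G$ be strongly connected.
\begin{enumerate}[nosep,label=(\alph*)]
\item Contractions that remove $j$ vertices decrease $\sav(G)$ by at most $2j$.
\item If $r\in X$, every pair of $G$ induces a pair of $G/X$ whose shared arcs are the old shared arcs with no end in $X$.
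\item The blocks of $G$ are strongly connected. An arc set is a solution of $G$ if and only if it is a solution in every block, and its savings are the sum of its savings in the blocks.
\end{enumerate}
\end{fact}

For (a), note that contraction does not increase $\opt(G)$. For (b), drop the arcs of $T$ with head in $X$ and the arcs of $R$ with tail in $X$. For (c), note that a path between two vertices of a block stays in that block.

The \emph{cut LP} minimizes $x(E)$ subject to $x\ge0$ and $x(\delta^+(S))\ge1$ for all $\emptyset\ne S\subsetneq V$. An optimal extreme point $x$ can be found in polynomial time. It satisfies $x\le1$ and $n\le x(E)\le\opt$. We use two known results.

\begin{fact}[Edmonds~\cite{Edm67}]\label{fact:edmonds}
Every feasible solution of the cut LP dominates a convex combination of spanning out-arborescences rooted at $r$, and likewise for in-arborescences. Minimum-cost arborescences can be computed in polynomial time.
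\end{fact}

\begin{fact}[Hajiaghayi and Yun~\cite{HY26}]\label{fact:sparse}
Every extreme point of the cut LP has at most $3n-4$ positive coordinates.
\end{fact}

Here is a short reason for Fact~\ref{fact:sparse}. By uncrossing~\cite{MT04}, the extreme point is determined on its support by a cross-free family of tight cuts. Up to direction, such a family has at most $2n-3$ members. The incidence vectors of the two directions of a cut differ by a sum of the vectors $\chi^{\delta^+(v)}-\chi^{\delta^-(v)}$, and these span a space of dimension at most $n-1$.

\section{Overview of Our Approach}\label{sec:overview}

\subsection{Reduction to Structured Graphs}

\begin{definition}[structured]
A digraph is \emph{$K$-structured} if it has no cut vertex and every vertex reaches every other vertex by a path with at most $K$ arcs.
\end{definition}

In a structured graph, any vertex can be tied to the root at constant cost. The reduction to such graphs is not free, because it may have to contract many long cycles. It does let us prescribe where almost all arcs of these cycles come from.

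\begin{lemma}\label{lem:reduction}
Fix $\eps\in(0,1/2]$ and an integer $k\ge1+1/\eps$. There are a constant $K$ and a polynomial-time algorithm that, given $D$ and a solution $H_0$, computes digraphs $D_1,D_2$ and arc sets $F_1,F_2$ with the following properties.
\begin{enumerate}[nosep,label=(\roman*)]
\item $D_1$ arises from $D$ by successively contracting at most $\eps n$ cycles, each with at least $k$ arcs, whose union is $F_1$. With $\beta=n-|V(D_1)|$, we have $|F_1|\le\beta+\eps n$ and $|F_1\cap H_0|\ge\beta$.
\item $D_2$ arises from $D_1$ by contracting disjoint strongly connected subgraphs whose arcs form $F_2$. With $\beta_2=|V(D_1)|-|V(D_2)|$, we have $\beta_2\le\eps n$ and $|F_2|\le2\beta_2$.
\item Every block of $D_2$ is $K$-structured.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:reduction}. We choose $H_0$ so that each of its large subsets has substantial LP weight. From now on, $x$ is an optimal extreme point of the cut LP of $D$.

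\begin{lemma}\label{lem:guide}
In polynomial time we can compute a solution $H_0$ such that $x(F)\ge0.1351\,|F|-0.0196\,n$ for every $F\subseteq H_0$.
\end{lemma}

\begin{proof}
Let $\eta=0.07$, let $\theta=2\eta-\eta^2=0.1351$, and set $c_e=\max\{0,\theta-x_e\}$. Since $(x_e-\eta)^2\ge0$ and $x_e\le1$, we have $c_ex_e\le\eta^2(1-x_e)$. Summing over the support of $x$ and using Fact~\ref{fact:sparse} gives
\[
\sum_e c_ex_e\le\eta^2\bigl(3n-x(E)\bigr)\le2\eta^2n .
\]
Let $H_0$ be the union of a minimum-cost out-arborescence and a minimum-cost in-arborescence with a common root. By Fact~\ref{fact:edmonds}, $c(H_0)\le4\eta^2n=0.0196\,n$. The lemma follows from $x_e\ge\theta-c_e$.
\end{proof}

\subsection{Case Distinction on the Number of Contracted Vertices (Proof of Theorem~\ref{thm:main})}

Apply Lemma~\ref{lem:reduction} to this $H_0$, with $\eps=10^{-5}$ and $k=10^5+1$. Our two algorithms depend on $\beta$ in opposite ways. Both are deterministic and run in polynomial time.

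\begin{lemma}[\FEW]\label{lem:few}
We can compute a solution of size at most $1.4754\,\opt+0.0492\,\beta+4\eps n$.
\end{lemma}

\begin{lemma}[\MANY]\label{lem:many}
We can compute a solution of size at most $\opt+0.5098\,n-0.06755\,\beta+3\eps n$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Recall that $n\le\opt$. If $\beta\le0.295\,n$, Lemma~\ref{lem:few} gives at most $1.48996\,\opt$ arcs. Otherwise, Lemma~\ref{lem:many} gives at most $\opt+0.48991\,n$ arcs. The statement on equivalent digraphs follows from the standard reduction to strong components~\cite{MT69,KRY95}.
\end{proof}

\subsection{Algorithm for \FEW}

On Hamiltonian digraphs, the ratio $3/2$ corresponds to obtaining half of the optimal savings. On structured graphs we obtain more.

\begin{lemma}\label{lem:structured}
Fix $K$ and $\eps>0$. Given a $K$-structured digraph $G$, in polynomial time we can compute a solution with savings at least $0.5246\,\sav(G)-\eps(|V(G)|-1)$.
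\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:few}]
Apply Lemma~\ref{lem:structured} to every block of $D_2$, and add $F_1\cup F_2$ to the union of the results. The contractions along $F_1$ contribute savings of at least $2\beta-|F_1|\ge\beta-\eps n$. Those along $F_2$ contribute nonnegative savings. By Fact~\ref{fact:contract}, the total savings are at least
\[
\beta+0.5246\bigl(\sav(D)-2\beta-2\eps n\bigr)-2\eps n .
\]
Substituting $\sav(D)=2(n-1)-\opt$, the solution has at most $0.9508\,n+0.5246\,\opt+0.0492\,\beta+4\eps n$ arcs.
\end{proof}

We prove Lemma~\ref{lem:structured} from four lemmas, whose proofs are in Section~\ref{sec:few}. Let $G$ be $K$-structured with root $r$, let $N=|V(G)|-1$, and let $h$ be a large integer constant.

\begin{lemma}[decomposition]\label{lem:dfs}
In polynomial time we can partition $V(G)-r$ into a set $L$ and \emph{clusters} $Q_1,Q_2,\dots$ such that
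\begin{itemize}[nosep]
\item $L$ is the disjoint union of at most $N/h$ paths, and
\item each cluster has at most $h$ vertices, and no arc leads from $Q_i$ to $Q_j$ with $i<j$.
\end{itemize}
\end{lemma}

Put $\ell=|L|$, $G'=G/(L+r)$, and $\sigma=\sav(G')$. Buying the paths of $L$ saves almost one arc per vertex and leaves the instance $G'$.

\begin{lemma}[cluster rounding]\label{lem:cluster}
In polynomial time we can compute a solution of $G'$ with savings at least $0.73\,\sigma$.
\end{lemma}

Since $\sigma\ge\sav(G)-2\ell$, this already gives more than half of $\sav(G)$ unless $\ell$ is close to $\sav(G)/2$ and $\sigma$ is small. For that case we bring the solution into a normal form.

\begin{definition}[core configuration]
A \emph{core configuration} consists of a partition of $V(G)\setminus(L+r)$ into sets $J$ and $I$, together with a sequence of ears, such that
\begin{itemize}[nosep]
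\item adding the ears one after another extends $L+r$ to $(L+r)\cup J$,
\item every ear has at least two inner vertices, and
\item no arc of $G$ has both ends in $I$.
\end{itemize}
Its \emph{value} $s$ is $|J|$ minus the number of ears. In particular, $|J|\le2s$.
\end{definition}

\begin{lemma}\label{lem:core}
Given a solution of $G'$ with savings $s_0$, in polynomial time we can compute a core configuration of value $s\ge s_0$.
\end{lemma}

If $s$ is small, most shared arcs of an optimal pair run between $L$ and $I$. Thus the optimum uses about two shared arcs per vertex of $L$, where we use one. The next lemma converts part of this difference into savings.

\begin{lemma}[releasing]\label{lem:release}
Suppose we are given a core configuration of value $s$, and some pair of $G$ has $a$ shared arcs between $L$ and $I$. For every rational $\tau\in[0,1]$, in polynomial time we can compute a solution of $G$ with savings at least
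\[
\ell+s+\tau\Bigl(1-\frac\tau2\Bigr)a-\tau(\ell+2s)-2\tau^2(\ell+s)-\frac{(8K+20)N}{h}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:structured}]
Choose $h\ge(8K+20)/\eps$. Lemmas~\ref{lem:dfs}, \ref{lem:cluster}, and~\ref{lem:core} give a core configuration with $s\ge0.73\,\sigma$. Fix an optimal pair of $G$, which has $S=\sav(G)$ shared arcs. Let $a$ of them run between $L$ and $I$, and let $b$ of them have both ends in $L$.

By Fact~\ref{fact:contract}(b), at least $S-\sigma$ shared arcs have an end in $L$. Counting the slots of $L$ gives
\begin{equation}\label{eq:slots}
S-\sigma+b\le2\ell .
\end{equation}
The set $I$ is independent, so every shared arc not counted in $a$ or $b$ has an end in $J$. There are at most $2|J|\le4s$ such arcs. Hence
\[
a\ge S-b-4s\ge2S-2\ell-\sigma-4s .
\]
Apply Lemma~\ref{lem:release} with $\tau=0.06$. Up to the error $\eps N$, the savings are at least
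\begin{align*}
0.9328\,\ell+0.8728\,s+0.0582\,a
&\ge0.1164\,S+0.8164\,\ell+0.64\,s-0.0582\,\sigma\\
&\ge0.1164\,S+0.4082\,(2\ell+\sigma)\\
&\ge0.5246\,S .
\end{align*}
The second step uses $s\ge0.73\,\sigma$, and the last uses~\eqref{eq:slots}.
\end{proof}

\subsection{Algorithm for \MANY}

The second algorithm pays for ears with credits placed on a matching. LP weight inside the contracted cycles no longer needs any credit, and this is the source of the gain. We prove the following lemma in Section~\ref{sec:many}.

\begin{lemma}[completion]\label{lem:completion}
Let $G$ be strongly connected, let $Y$ be a vertex set containing the root $r$, and let $x$ be feasible for the cut LP of $G$. In polynomial time we can compute a solution of size at most
\[
|V(G)|-1+\frac12\,x(E(G))+\frac12\sum_{u\notin Y}\bigl(x(\delta^+(u))-1\bigr)+\frac32(|Y|-1).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:many}]
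Apply Lemma~\ref{lem:completion} to $D_1$ and the restriction of $x$. Let $Y$ consist of a root and all vertices created by contraction, so that $|Y|-1\le\eps n$. The vertices outside $Y$ are vertices of $D$, so the sum in the lemma is at most $x(E)-n$. By Lemmas~\ref{lem:reduction} and~\ref{lem:guide},
\[
x(E(D_1))\le x(E)-x(F_1\cap H_0)\le x(E)-0.1351\,\beta+0.0196\,n .
\]
After adding $F_1$, the solution has at most $x(E)+0.5098\,n-0.06755\,\beta+2.5\,\eps n$ arcs.
\end{proof}

\subsection{Conclusion}

We obtain the ratio $1.49$ for MSCS, and $1.27+\eps$ when cycles have bounded length. Lemma~\ref{lem:structured}, applied to each block, also gives $1.4754+\eps$ for digraphs of bounded diameter. We do not expect these constants to be tight, and the exponent in the running time is very large. Our analysis of \FEW{} compares with the integral optimum, so it does not bound the integrality gap of the cut LP. Determining that gap, which is at least $4/3$~\cite{BDK09}, remains open. A natural next step is to release the contracted cycles as well. The obstacle is that they may be the only route to a large part of the graph.

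\section{Algorithm for \FEW}\label{sec:few}

This section proves Lemmas~\ref{lem:dfs}--\ref{lem:release} and Theorem~\ref{thm:cycles}.

\subsection{Long Paths and Clusters}

\begin{proof}[Proof of Lemma~\ref{lem:dfs}]
Run a depth-first search from $r$. Let $L$ be the set of non-root vertices whose subtree has more than $h$ vertices. The leaves of the forest on $L$ have disjoint subtrees, so there are at most $N/h$ of them. The forest is a disjoint union of that many paths.

The clusters are the maximal subtrees avoiding $L+r$, numbered in the order of their discovery. For $i<j$, the search finishes $Q_i$ before it discovers any vertex of $Q_j$. Hence no arc leads from $Q_i$ to $Q_j$.
\end{proof}

\subsection{Cluster Rounding}

Set $\lambda=0.27$. For $q\in[0,1]$, define $\varphi(q)=\max\{0,q-\lambda\}$ and $\psi(q)=(1-q)\varphi(q)/q$, with $\psi(0)=0$.

\begin{claim}\label{cl:ineq}
For $0\le q\le q'\le1$, we have
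\[
q'\le\lambda+\varphi(q)+\varphi(q')\qquad\text{and}\qquad\psi(q)+\psi(q')\le\lambda+q(1-q').
\]
\end{claim}

\begin{proof}
The first inequality is immediate. For $t\ge\lambda$ we have $\psi(t)=1+\lambda-t-\lambda/t\le(1-\sqrt\lambda)^2\le\lambda$. This proves the second inequality when $q\le\lambda$. The case $q=1$ is trivial. Otherwise put $u=1-q\in(0,1)$. The second inequality then reads
\[
\frac{\lambda u}{1-u}+\frac{\lambda}{q'}+q'u\ge2u .
\]
Since $\lambda/q'+q'u\ge2\sqrt{\lambda u}$, it suffices to show $\lambda/(1-u)+2\sqrt{\lambda/u}\ge2$. The inequality of arithmetic and geometric means gives
\begin{align*}
\lambda/(1-u)+1.3(1-u)&\ge2\sqrt{0.351}>1.184,\\
\sqrt{\lambda/u}+\sqrt{\lambda/u}+1.3u&\ge3\sqrt[3]{0.351}>2.116 .
\end{align*}
Add these two inequalities and subtract $1.3$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cluster}]
A \emph{local pair} $\gamma$ of a cluster selects an entering and a leaving arc of $G'$ for each vertex of the cluster, such that neither the entering arcs nor the leaving arcs contain a cycle. Let $P(\gamma)$ be the set of arcs selected in both roles. These arcs lie inside the cluster and form a matching. Each cluster has polynomially many local pairs. Call an arc \emph{external} if it joins two different clusters.

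\emph{Matchings give pairs.} The clusters are ordered acyclically, so any choice of one local pair $\gamma_Q$ per cluster $Q$ is a pair of $G'$. Let $M$ be a matching consisting of external arcs and arcs of $\bigcup_QP(\gamma_Q)$. For each external arc $uv\in M$, make $uv$ the entering arc of $v$ and the leaving arc of $u$. This creates no cycle inside a cluster, so we still have a pair. All arcs of $M$ are now shared. It therefore suffices to choose local pairs for which a large such matching exists.

\emph{The LP.} The variables are a probability distribution over the local pairs of each cluster and a value $y_e\ge0$ for each external arc. Let $z_f$ be the probability that an arc $f$ inside a cluster belongs to $P(\gamma)$. For a slot $i$, let $p_i$ be the probability that $P(\gamma)$ does not use $i$, and let $q_i$ be the total $y$-value of the external arcs using $i$. We maximize $\sum_fz_f+\sum_ey_e$ subject to $q_i\le p_i$ for all slots. An optimal pair of $G'$ shows that the optimum $\Lambda$ is at least $\sigma$.

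\emph{Rounding.} Sample the local pairs independently, and call a slot \emph{free} if no sampled $P(\gamma_Q)$ uses it. Assign a weight to an arc with slots $i,j$ as follows.
\begin{itemize}[nosep]
\item An arc of a sampled $P(\gamma_Q)$ gets $1-\max\{q_i,q_j\}$.
\item An external arc $e$ with $y_e>0$ gets $y_e/\max\{q_i,q_j\}$ if both its slots are free, and $y_e$ otherwise.
\end{itemize}
These weights form a fractional matching. A free slot $i$ carries at most $\sum_ey_e/q_i=1$, and any other slot $i$ carries at most $q_i+(1-q_i)$.

Consider an external arc with $y_e>0$ and $q_i\le q_j$. Its slots lie in different clusters, so both are free with probability $p_ip_j\ge q_iq_j$. By Claim~\ref{cl:ineq}, its expected weight is at least
\[
y_e\bigl(1+q_i(1-q_j)\bigr)\ge y_e\bigl(1-\lambda+\psi(q_i)+\psi(q_j)\bigr).
\]
An arc $f$ inside a cluster has expected weight at least $z_f(1-\lambda-\varphi(q_i)-\varphi(q_j))$. The values $z_f$ at slot $i$ sum to $1-p_i$. Hence the expected total weight is at least
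\[
(1-\lambda)\Lambda+\sum_i\bigl(q_i\psi(q_i)-(1-p_i)\varphi(q_i)\bigr)
=(1-\lambda)\Lambda+\sum_i(p_i-q_i)\varphi(q_i)\ge0.73\,\sigma .
\]
Each weight depends on at most two clusters. We can therefore fix the local pairs by conditional expectations and then compute a maximum matching.
\end{proof}

\subsection{Computing a Core Configuration}

\begin{proof}[Proof of Lemma~\ref{lem:core}]
We maintain a set $X$, initially $L+r$, and a solution $H$ of $G/X$. Let $\bar r$ be the root of $G/X$. The invariant is that the savings of $H$ plus the value of the ears chosen so far are at least $s_0$. Here an ear with $j$ inner vertices has value $j-1$.

Suppose $H$ contains a cycle through $\bar r$ with $j\ge2$ further vertices. We take it as the next ear and contract it. This removes $j$ vertices and at least $j+1$ arcs from $H$, so the invariant is preserved.

Now suppose there is no such cycle. For an out-neighbor $v$ of $\bar r$ in $H$, let $C_v$ be the set of vertices reachable from $v$ in $H-\bar r$. No vertex of $C_v-v$ has an arc of $H$ to $\bar r$. Hence $v$ has such an arc, and $H[C_v]$ is strongly connected. It follows that the sets $C_v$ partition $V(G)\setminus X$. Moreover, $H$ has no arcs between them, and it joins $C_v$ to $\bar r$ only at $v$. We try two exchanges.
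\begin{itemize}[nosep]
\item If $G$ has an arc from $C_v$ to a different set $C_{v'}$, add it and delete the arcs $v\bar r$ and $\bar rv'$.
\item If $G/X$ has an arc from $\bar r$ to $C_v-v$, use it in place of $\bar rv$. Treat an arc from $C_v-v$ to $\bar r$ symmetrically.
\end{itemize}
Each exchange gives a solution that is no larger and contains a cycle through $\bar r$ with at least two further vertices, so we can continue.

If neither exchange applies, then every $C_v$ equals $\{v\}$, because otherwise $v$ would be a cut vertex of $G$. The set $I=V(G)\setminus X$ is then independent. Thus $H$ has at least $2|I|$ arcs, and its savings are at most zero. The invariant gives $s\ge s_0$.
\end{proof}

\subsection{Releasing Long Paths}

\begin{proof}[Proof of Lemma~\ref{lem:release}]
We first cut $L$ into short segments that hang directly from the root. We then compute alternative plans for the segments by an LP, and carry out a random subset of these plans.

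\paragraph{Segments.}
Give each vertex of $L\cup J$ a \emph{default} entering arc and a \emph{default} leaving arc, namely those on its path or ear. The first vertex of a path of $L$ has no default entering arc, and the last has no default leaving arc. On $L\cup J$, the default entering arcs form a forest $T_0$ and the default leaving arcs form a forest $R_0$.

Choose $Z\subseteq L\cup J$ that contains the first and last vertex of every path of $L$, such that all components of $T_0-Z$ and $R_0-Z$ have at most $h$ vertices. We can achieve $|Z|\le4N/h$. Indeed, in each forest we repeatedly select a lowest vertex whose remaining subtree has more than $h$ vertices and discard that subtree, which selects at most $N/h$ vertices.

We work in $\hat G=G/(Z+r)$. A solution of $\hat G$ becomes a solution of $G$ when we add shortest paths from $r$ to each vertex of $Z$ and back. This reduces the savings by at most $2K|Z|$.

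In $\hat G$, each component of $T_0-Z$ or $R_0-Z$ is a tree attached to the root by a default arc. The \emph{base arcs} are the arcs of the paths of $L$ and the arcs between consecutive inner vertices of the ears, omitting those with an end in $Z$. They are default arcs in both roles, and there are at least $\ell+s-3|Z|$ of them.

A \emph{segment} is a maximal subpath of a path of $L$ that avoids $Z$. For a segment $A$, let $U_A$ and $W_A$ be the components of $T_0-Z$ and $R_0-Z$ that contain $A$. Each consists of $A$ and some vertices of $J$. The sets $U_A$ are pairwise disjoint, and so are the sets $W_A$.

\paragraph{Plans.}
An \emph{out-plan} for $A$ consists of a set $X_A\subseteq I$ and an arc set $T_A$ of $\hat G$ such that
\begin{itemize}[nosep]
\item $|X_A|\le|U_A|+|A|$,
\item $T_A$ consists of one entering arc for each vertex of $U_A\cup X_A$ and contains no cycle, and
\item every vertex of $I$ that is the tail of an arc of $T_A$ belongs to $X_A$.
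\end{itemize}
Following $T_A$ backwards from a vertex $v\in U_A\cup X_A$, we eventually reach a vertex outside $U_A\cup X_A$. We call it the \emph{source} of $v$. The source is never in $I$.

An \emph{in-plan} $(Y_A,R_A)$ is defined in the same way, with $W_A$ in place of $U_A$ and all arcs reversed. A \emph{plan} consists of an out-plan and an in-plan. Its \emph{profitable} arcs are the arcs of $T_A\cap R_A$ between $A$ and $I$. Each segment has polynomially many plans.

We solve the following LP. Choose a probability distribution over the plans of each segment so as to maximize the expected total number of profitable arcs. The constraints require that each slot of $I$ is used by at most one profitable arc in expectation.

We claim that the optimum $a'$ is at least $a-2|Z|$. By Fact~\ref{fact:contract}(b), $\hat G$ has a pair $(T^*,R^*)$ with at least $a-2|Z|$ shared arcs between $L\setminus Z$ and $I$. Let $X_A$ consist of the vertices of $I$ that are $T^*$-parents of vertices of $U_A$ or heads of shared arcs leaving $A$. Let $T_A$ consist of the arcs of $T^*$ with head in $U_A\cup X_A$. Since $I$ is independent, this is an out-plan. Define the in-plan symmetrically. The profitable arcs are exactly the shared arcs between $A$ and $I$, which proves the claim.

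\paragraph{Building the pair.}
Independently for each segment, sample a plan and declare the segment \emph{active} with probability $\tau$. Order the segments by a fixed order or by its reverse, each with probability $1/2$.

We grow an out-arborescence $T$ from the root. First attach, by their default arcs, all vertices of $(L\cup J)\setminus Z$ that do not lie in $U_A$ for an active segment $A$. Then process the active segments $A$ in order:
\begin{enumerate}[nosep]
\item Attach by its arc of $T_A$ every unattached vertex of $U_A\cup X_A$ whose source is attached.
\item Attach the remaining vertices of $U_A$ by their default arcs.
\item Attach by its arc of $T_A$ every unattached vertex of $X_A$ whose parent in $T_A$ lies in $U_A$.
\end{enumerate}
Steps 1 and 2 proceed from parents to children, so the tail of each new arc is already attached. Finally, attach the remaining vertices of $I$ by arbitrary entering arcs, whose tails lie outside $I$.

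Build an in-arborescence $R$ in the same way from the in-plans, with the same active segments and the same order.

\paragraph{Counting shared arcs.}
A base arc $uv$ is shared unless $v\in U_A$ or $u\in W_A$ for an active segment $A$. For a base arc in $L$ this involves one segment, and for a base arc in $J$ at most two. Hence we lose at most $\tau(\ell+2s)$ base arcs in expectation.

Now condition on $A$ being active with a given plan, and let $uv$ be a profitable arc with $u\in A$ and $v\in I$. This arc is shared unless one of the following events occurs.
\begin{enumerate}[nosep,label=(\alph*)]
\item The source of $u$ in the in-plan lies in $W_B$ for an active segment $B$ that comes after $A$.
\item We have $v\in X_B$ for an active segment $B$ that comes before $A$.
\end{enumerate}
Indeed, if (a) fails, Step 1 for $R$ puts $uv$ into $R$. If (b) fails, Step 1 or Step 3 for $T$ puts $uv$ into $T$.

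Event (a) has probability at most $\tau/2$. The expected number of segments $B$ that cause (b) is at most $(\tau/2)\mu_v$, where $\mu_v=\sum_B\Pr[v\in X_B]$. The size bound on $X_B$ gives
\[
\sum_{v\in I}\mu_v\le\sum_B\bigl(|U_B|+|B|\bigr)\le2\ell+|J|\le2(\ell+s).
\]
By the LP constraint for the in-slot of $v$, the expected number of profitable arcs of active segments that enter $v$ is at most $\tau$. Summing over $v$, event (b) costs at most $\tau^2(\ell+s)$ arcs in expectation. Profitable arcs directed from $I$ to $L$ are handled symmetrically.

Profitable arcs of different segments are distinct, and none of them is a base arc. The expected number of shared arcs is therefore at least
\[
\ell+s-3|Z|-\tau(\ell+2s)+\tau\Bigl(1-\frac\tau2\Bigr)a'-2\tau^2(\ell+s).
\]
Using $a'\ge a-2|Z|$ and returning to $G$, the total error is at most $(2K+5)|Z|\le(8K+20)N/h$.

It remains to derandomize. We bounded $|T\cap R|$ from below by the number of base arcs and profitable arcs of active segments, minus one for every pair of such an arc and a segment that can spoil it as described above. Each term of this sum depends only on the order and on the random choices of at most two segments. The method of conditional expectations thus applies in polynomial time.
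\end{proof}

\subsection{Proof of Theorem~\ref{thm:cycles}}

\begin{proof}
We may assume $\eps\le1/2$. Apply Lemma~\ref{lem:reduction} with $H_0=E$ and $k>g$, so that $\beta=0$. Contracting a strongly connected subgraph does not increase the maximum cycle length. Hence no block $G$ of $D_2$ has a cycle with $k$ or more arcs.

Every vertex of $G$ reaches the root within $K$ arcs. By Claim~\ref{cl:climb} in the appendix, the search tree in Lemma~\ref{lem:dfs} has depth at most $kK$. The subtree sizes of its non-root vertices then sum to at most $kKN$, which gives $\ell\le kKN/h$.

Choose $h\ge\max\{kK,8K+20\}/\eps$, and apply Lemmas~\ref{lem:cluster}, \ref{lem:core}, and~\ref{lem:release} with $\tau=0$. The savings in $G$ are at least
\[
\ell+0.73\bigl(\sav(G)-2\ell\bigr)-\eps N\ge0.73\,\sav(G)-2\eps N .
\]
Summing over the blocks and adding $F_2$ gives savings of at least $0.73\,\sav(D)-4\eps n$. The solution has at most $0.54\,n+0.73\,\opt+4\eps n\le(1.27+4\eps)\,\opt$ arcs. Rescaling $\eps$ completes the proof.
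\end{proof}

\section{Algorithm for \MANY}\label{sec:many}

This section proves Lemma~\ref{lem:completion}, following the matching completion of~\cite{HY26}. We call the vertices of $Y$ \emph{hubs}. An arc $uv$ between non-hubs is \emph{extendible} if $v$ reaches $r$ in $G-u$ and $r$ reaches $u$ in $G-v$.

\subsection{Choosing the Matching}

An arc set $M$ is \emph{admissible} if each of its arcs is extendible or has exactly one end in $Y$, and each slot of a non-hub is used at most once. Let $m^-$ and $m^+$ be the numbers of unused in-slots and out-slots of non-hubs. Define
\[
\Phi(M)=\tfrac12\bigl(|M|+m^-+m^+\bigr)+\tfrac12m^- .
\]

\begin{lemma}\label{lem:matching}
In polynomial time we can find an admissible set $M$ with
\[
\Phi(M)\le\frac12\,x(E(G))+\frac12\sum_{u\notin Y}\bigl(x(\delta^+(u))-1\bigr).
\]
\end{lemma}

\begin{proof}
Minimizing $\Phi$ is a weighted bipartite matching problem in which the slots of hubs have unlimited capacity. It suffices to exhibit a good fractional solution $y$.

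By Fact~\ref{fact:edmonds}, there are convex combinations $t\le x$ of out-arborescences and $t'\le x$ of in-arborescences. Let $E_0$ be the set of arcs between non-hubs. Set $y_e=\min\{t_e,t'_e\}$ on $E_0$. Set $y_e=t_e$ on arcs from a hub to a non-hub, $y_e=t'_e$ on arcs from a non-hub to a hub, and $y_e=0$ on arcs between hubs.

An arc of $E_0$ with $y_e>0$ lies in an out-arborescence and in an in-arborescence, so it is extendible. The slot constraints hold because $t(\delta^-(v))=t'(\delta^+(v))=1$ for all $v\ne r$. For $y$, the unused capacities are
\[
m^-=\sum_{e\in E_0}(t_e-y_e)\qquad\text{and}\qquad m^+=\sum_{e\in E_0}(t'_e-y_e).
\]
On $E_0$ we have $t_e+t'_e-y_e=\max\{t_e,t'_e\}\le x_e$, and hence $y(E(G))+m^-+m^+\le x(E(G))$. Finally, $t_e-y_e\le x_e-t'_e$ on $E_0$. Summing over the tails gives $m^-\le\sum_{u\notin Y}(x(\delta^+(u))-1)$.
\end{proof}

\subsection{Credit Scheme and Gluing}

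Starting from $S=\{r\}$, we add ears to $S$ until it contains all vertices. The resulting solution has $|V(G)|-1$ arcs plus one arc per ear. A \emph{component} means a weak component of $(V(G),M)$. A component without hubs is a path, possibly a single vertex, or a cycle. In the latter case we call it a \emph{plain cycle}.

\begin{definition}[credit scheme]
We assign and release credits as follows.
\begin{itemize}[nosep]
\item Each arc of $M$ has credit $1/2$, released when both its ends are in $S$.
\item Each unused slot of a non-hub has credit $1/2$, released when its vertex is in $S$.
\item Each hub other than $r$ has credit $1$, released when it is in $S$.
\item Each component that avoids $r$ and is not a plain cycle has a \emph{bonus} of $1/2$, released when the component first meets $S$.
\end{itemize}
\end{definition}

At most $m^-+|Y|-1$ components have a bonus. The total credit is thus at most $\Phi(M)+\frac32(|Y|-1)$. Lemma~\ref{lem:completion} now follows from Lemma~\ref{lem:matching} and repeated application of the next lemma.

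\begin{lemma}
If $S\ne V(G)$, then in polynomial time we can add $j\ge1$ ears that release at least $j$ new credits.
\end{lemma}

\begin{proof}
The definitions of admissible sets and of credits are symmetric under reversing all arcs, so each case below also covers its mirror image.

\textbf{Case 1:} There is an arc $wu$ with $w\in S$ and $u\notin S$ such that $wu\in M$, or the component of $u$ has an unreleased bonus.

Adding $u$ to $S$ releases this credit of $1/2$. If $u$ is a hub or its out-slot is unused, any ear starting with $wu$ releases at least another $1/2$. Otherwise, let $uv\in M$.
\begin{itemize}[nosep]
\item If $v\in S$, take the ear $w,u,v$.
\item If $v\notin S$ is not a hub, then $uv$ is extendible, so there is an ear that starts with $w,u,v$.
\item If $v\notin S$ is a hub, take an ear starting with $wu$. If it misses $v$, also take an ear starting with $uv$.
\end{itemize}
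The credit of $uv$ is released in all three situations. In the last one, the hub $v$ pays for the second ear.

From now on, assume that neither Case 1 nor its mirror image applies. Then each component lies inside $S$ or is disjoint from $S$. Moreover, every vertex outside $S$ that is adjacent to $S$ lies on a plain cycle. For a plain cycle $C$ outside $S$, an \emph{exit path} is a path from $C$ to $S$ whose inner vertices avoid $V(C)\cup S$. \emph{Entry paths} are defined symmetrically.

\textbf{Case 2:} Some plain cycle $C$ outside $S$ is adjacent to $S$ and has length different from $3$.

By symmetry, there is an arc $wu$ from $S$ to $C$. If $C$ has only the two vertices $u$ and $v$, the extendibility of $uv$ gives an ear starting with $w,u,v$. It releases the credit $1$ of $C$. If $C$ has at least four vertices, take an ear that starts with $wu$, follows $C$, and leaves along an exit path. At most one more ear covers the rest of $C$, and $C$ releases at least $2$ credits.

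\textbf{Case 3:} Every plain cycle outside $S$ that is adjacent to $S$ is a triangle.

Let $C$ be such a triangle with an arc from $S$. Suppose that some exit path of $C$ has an inner vertex. Its last inner vertex $z$ lies on another triangle $C'$. Enter $C$ from $S$, follow $C$ to the exit path, and follow that path until it first meets $C'$. Then follow $C'$ to $z$ and return to $S$. At most two more ears cover the rest of $C$ and $C'$. The two triangles release $3$ credits.

Otherwise, all exit paths of $C$ are single arcs. In particular, $C$ has an arc to $S$. The mirror image of the previous argument therefore applies, unless all entry paths are single arcs as well.

In this last situation, take any vertex $u$ of $C$. The arc of $C$ entering $u$ is extendible, so some entry path ends at a vertex other than $u$. Hence at least two vertices of $C$ have an arc from $S$. Likewise, at least two have an arc to $S$. Since $C$ has three vertices, some vertex has an arc from $S$ while its predecessor on $C$ has an arc to $S$. A single ear then covers $C$ and releases $3/2$ credits.
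\end{proof}

\appendix

\section{Reduction to Structured Graphs}\label{app:reduction}

We prove Lemma~\ref{lem:reduction}, starting with a bound on how quickly a path can climb in a tree.

\begin{claim}\label{cl:climb}
Let $T$ be an out-arborescence in a digraph whose cycles all have fewer than $k$ arcs. If a path $P$ with $j$ arcs leads from a vertex $v$ to an ancestor $w$ of $v$, then the depths of $v$ and $w$ differ by at most $jk$.
\end{claim}

\begin{proof}
Consider two consecutive visits of $P$ to the tree path from $w$ to $v$, where the second visit is higher in the tree. The part of $P$ between them forms a cycle with the part of the tree path between them. So their depths differ by less than $k$. There are at most $j$ such steps.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
\emph{Contracting long cycles.} As long as the current graph has a cycle with at least $k$ arcs, of which at most one is outside $H_0$, we contract it and add its arcs to $F_1$. To find such a cycle, enumerate its first $k-1$ arcs, starting with the exceptional arc if there is one, and search for a return path in $H_0$.

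A cycle with $j$ arcs removes $j-1\ge1/\eps$ vertices and contains at least $j-1$ arcs of $H_0$. This proves (i).

Let $H$ be the image of $H_0$ in the final graph $D_1$. It is a solution of $D_1$, and all its cycles have fewer than $k$ arcs. Moreover, for every arc $uv$ of $D_1$, there is a path from $v$ to $u$ in $H$ with fewer than $k-1$ arcs.

\emph{All arcs are local.} Let $T$ be a depth-first search tree of $H$. By \emph{tree distance} we mean the undirected distance in $T$. Every arc of $H$ lies on a cycle of $H$. The first discovered vertex $w$ of this cycle is an ancestor of all its vertices, and each of them reaches $w$ within $k$ arcs. By Claim~\ref{cl:climb}, the ends of an arc of $H$ have tree distance at most $2k^2$. Consequently, the ends of every arc of $D_1$ have tree distance at most $\Delta=2k^3$.

\emph{Contracting bands.} Let $\omega=(k+1)\Delta$, $m=\lceil1/\eps\rceil\ge2$, and $p=m(2\omega+1)$. For $i\in\{0,\dots,m-1\}$, call an integer \emph{central} if it is congruent to $i(2\omega+1)$ modulo $p$. Let $B_i$ be the set of vertices whose depth is within $\omega$ of a central integer. The sets $B_0,\dots,B_{m-1}$ partition $V(D_1)$, so we can fix an index $i$ with $|B_i|\le\eps n$.

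Obtain $D_2$ by contracting every strong component of $D_1[B_i]$. Let $F_2$ consist of an out-arborescence and an in-arborescence in each of these components. This proves (ii).

\emph{Separators.} Let $z$ be a vertex of central depth, and consider the ball of vertices at tree distance at most $\Delta$ from $z$. Each tree arc in this ball lies on a cycle with fewer than $k$ arcs. That cycle stays within tree distance $\omega$ of $z$, and hence inside $B_i$. Thus the whole ball is contracted into a single vertex $\hat z$.

Every arc between the subtree of $z$ and the rest of $D_1$ has both ends in this ball. Therefore, each vertex of $D_2$ other than $\hat z$ lies entirely inside or entirely outside the subtree, and $\hat z$ separates these two kinds of vertices.

Vertices $z,z'$ at different central depths satisfy $\hat z\ne\hat z'$. Indeed, an arc changes the depth by at most $\Delta$, whereas consecutive bands are separated by at least $2\omega+1$ levels.

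\emph{Diameter.} Let $u$ and $v$ be vertices of $D_1$ whose images lie in a common block of $D_2$. Suppose that their tree distance exceeds $6p$. Then one of them, say $u$, is more than $3p$ levels below their lowest common ancestor. So there are three vertices $z$ of central depth whose subtrees contain $u$ but not $v$. For one of them, $\hat z$ contains neither $u$ nor $v$. It then separates their images, a contradiction.

Hence $u$ and $v$ have tree distance at most $6p$. Every tree arc can be traversed in either direction by a path with fewer than $k$ arcs, so $u$ reaches $v$ within $K=6pk$ arcs. Contraction does not increase distances, and a path between two vertices of a block stays in the block. This proves (iii).
\end{proof}

\end{document}
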